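\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\hu{\hat u}
\def\K{{\cal K}}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}

\begin{document}

\title{Kinetic theory of homogeneous systems with long-range interactions at the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the collisional evolution of $N$ particles with a smooth long-range interaction, drawn independently from a homogeneous isotropic distribution near a Jeans-type instability threshold. For the Cauchy distribution, Chavanis (2024) showed that the Landau modes keep the friction by polarization finite at a fixed time. We determine the whole collision term, for a general class of distributions in any dimension. We justify it from the equations of motion up to times $N^{1/5-\zeta}$, for any $\zeta>0$. At the critical point the diffusion tensor grows like $t^2$ at resonance, but the mean flux has a finite weak limit. This limit is the Lenard-Balescu flux, taken as a principal value, plus an explicit anomalous term. The anomalous term lifts the kinetic blocking of one-dimensional systems. The evolution is not self-averaging: we prove that the rescaled change of the distribution function converges to the solution of an explicit stochastic kinetic equation, in which the noise is as large as the drift.
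\end{abstract}

\maketitle

\section{Introduction}

A stable system with long-range interactions evolves slowly because it contains a finite number $N$ of particles \cite{chandra,cdr}. For homogeneous systems, this evolution is described at the order $1/N$ by the Lenard-Balescu equation \cite{lenard,balescu}, whose flux is made of a diffusion and a friction. In one dimension the two contributions cancel \cite{ef,bd}. This kinetic blocking, which affects the Hamiltonian mean field (HMF) model \cite{ar}, postpones the relaxation to the order $1/N^2$ \cite{fbc}.

The Lenard-Balescu coefficients become very large near an instability threshold \cite{weinberg,magorrian}. However, they are obtained by discarding the Landau modes, one of which is then almost undamped. Its role was recognized long ago in plasma physics \cite{ro,hatori}. For stellar systems, Hamilton and Heinemann proposed a heuristic theory combining dressed noise and waves \cite{hh1}. It assumes that the frequency of a wave greatly exceeds its damping rate, which excludes the Jeans mode. They later showed that the linear response to a moving mass is finite at marginal stability \cite{hh2}.

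Chavanis \cite{chavanis} computed the friction by polarization at the critical point for the Cauchy distribution and found it finite at a fixed time. He left four questions open. Is the diffusion coefficient finite as well? What happens for other distributions? Does kinetic blocking survive? Must the kinetic equation be replaced by a stochastic one?

Fluctuations have been studied in two directions. For strictly stable systems there is a large deviation theory of the distribution function \cite{fb}, and there are Langevin and moment equations when collective effects are negligible \cite{efb}. Near the threshold, Yamaguchi and Barr\'e \cite{yb} postulated a nonlinear Langevin equation for the amplitude of the critical mode. It predicts a trapping time $N^{1/5}$ and a critical window of width $N^{-1/5}$, in agreement with their simulations. They mention collisional relaxation in this window as an open problem. On the mathematical side, the Lenard-Balescu correction has been derived on intermediate timescales \cite{dsr,duerinckx}, but away from the threshold.

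In this paper we answer the four questions for times $t\le N^{1/5-\zeta}$. In Sec.~\ref{sec_exact} we write the collision term exactly and bound the error of the quasilinear approximation uniformly across the threshold. In Sec.~\ref{sec_mean} we obtain the diffusion, the friction and the mean flux. In Sec.~\ref{sec_sto} we derive the stochastic kinetic equation, which is our main result. Section~\ref{sec_1d} treats one-dimensional systems. The technical estimates are proved in the Appendices.

\section{Kinetic theory with the Landau modes}
\label{sec_exact}

\subsection{Basic equations}

The particles have mass $1/N$ and move in a periodic box of side $2\pi$ in $d\ge1$ dimensions. The binary potential is $u(x)=\sum_{k\ne0}\hu_ke^{ik\cdot x}$, with $k\in\mathbb Z^d$. The $\hu_k$ are real, even, and decay faster than any power of $|k|$. This covers the HMF model and softened gravity. The equations of motion are
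\be
\dot x_j=v_j,\qquad \dot v_j=-\sum_k ik\,\hu_k\rho_ke^{ik\cdot x_j},\qquad \rho_k=\frac1N\sum_je^{-ik\cdot x_j}.
\label{newton}
\ee
Initially the particles are independent, with uniform positions and an isotropic velocity distribution $f$ of unit mass. Brackets $\langle\cdot\rangle$ denote the average over these data. We assume that, for some $\mu_0,\alpha>0$,
\be
\varphi(|\eta|)\equiv\int fe^{-i\eta\cdot v}dv=O(e^{-\mu_0|\eta|}),\qquad \int\left(|v|^\alpha f+|\nabla f|\right)dv<\infty .
\label{H1}
\ee
The Maxwell and Cauchy distributions satisfy these conditions. We define $f_1$ and $\Psi$ by
\be
\nabla f=vf_1,\qquad \Psi(\eta)=\int_{|\eta|}^\infty s\varphi(s)\,ds=-\int f_1e^{-i\eta\cdot v}dv .
\ee

We follow the velocity distribution of a single realization through
\be
\Delta(t)=\frac1N\sum_j\left[\chi(v_j(t))-\chi(v_j(0))\right].
\ee
The test function $\chi(v)=\int e^{-i\eta\cdot v}\hat\chi(d\eta)$ is real, and $\hat\chi$ is a finite measure with compact support. This class contains $\cos(\eta\cdot v)$ and $\sin(\eta\cdot v)$, so it determines the distribution.

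\subsection{Critical modes}

A tilde denotes the Laplace transform, with variable $p=-i\omega$. The dielectric function is
\be
\epsilon_k(p)=1+\hu_kZ(p/|k|),\qquad Z(z)=\int_0^\infty s\varphi(s)e^{-zs}ds .
\ee
We vary the strength of the interaction by writing $\hu_k=\lambda\hu_k^c$. We assume that $\lambda=1$ is a critical point in the following sense: {\it the only zeros of the $\epsilon_k$ in $\Re p\ge0$ are simple zeros at $p=0$, for $k$ in a nonempty set $\K$.} This set is finite and symmetric.

Let $F$ be the distribution of one component of the velocity, so that $Z'(0)=\pi F''(0)$. By the Nyquist criterion \cite{penrose,chavanis}, the assumption holds if $F'(v)<0$ for $v>0$, $F''(0)<0$ and $\min_k\hu_k^cZ(0)=-1$.

From now on $\lambda$ lies in a small fixed neighborhood of $1$. The critical zeros move to $p=\gamma_k=\gamma|k|$, where $\gamma$ is real and $\gamma\simeq-(\lambda-1)Z(0)/Z'(0)$. The system is stable for $\gamma<0$.

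We call a kernel on $t\ge0$ {\it short} if it is a multiple of $\delta(t)$ plus a function $O(e^{-\mu t})$.\footnote{Here and below $\mu>0$ is a small fixed rate, and the neighborhood of $\lambda=1$ is chosen so that $|\gamma_k|\ll\mu$. Constants are independent of $N$, $\lambda$ and time. They may depend on $f$, $u$, $\chi$, and polynomially on $|k|$. The last dependence is harmless because every sum over $k$ contains a factor $\hu_k$.} As shown in Appendix~\ref{app_res}, the kernel with Laplace transform $1/\epsilon_k$ is
\be
R_k(t)=c_ke^{\gamma_kt}+L_k(t),
\label{res}
\ee
where $L_k$ is short, $c_k=1/\epsilon_k'(\gamma_k)$ for $k\in\K$, and $c_k=\gamma_k=0$ otherwise. We also introduce
\be
q_k=2c_k^2\int_0^\infty\varphi(|k|t)e^{-\gamma_kt}dt .
\label{q}
\ee
At the critical point, for $k\in\K$,
\be
\hu_kc_k=\frac{|k|}{\pi F''(0)},\qquad \hu_k^2q_k=\frac{2|k|F(0)}{\pi F''(0)^2}.
\label{crit}
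\ee

\subsection{Exact expression of the collision term}

We use the free-streaming Fourier variables of the theory of Landau damping \cite{mv,fr}, applied here to the discrete distribution function:
\be
h(K,\eta,t)=\frac1N\sum_je^{-iK\cdot(x_j-v_jt)-i\eta\cdot v_j}-\delta_{K,0}\,\varphi(|\eta|).
\ee
Differentiating in time, using Eq.~(\ref{newton}) and $\nabla\Psi=-\eta\varphi$, and integrating again, we get
\be
h(K,\eta,t)=n(K,\eta,t)+\hu_K\int_0^t\rho_K(s)\,K\cdot\nabla\Psi(\eta-Ks)\,ds,
\label{h}
\ee
with $\hu_0=0$ and
\be
n(t)=h(0)+\int_0^t{\cal N}(s)\,ds,\qquad
{\cal N}(K,\eta,t)=-\sum_\ell\hu_\ell\rho_\ell(t)\,\ell\cdot(\eta-Kt)\,h(K-\ell,\eta-\ell t,t).
\label{n}
\ee
The term ${\cal N}$ contains all the nonlinear effects, including the change of the background.

For a test function $G$ and $k\ne0$, we set
\be
\delta f_k[G]=\frac1N\sum_jG(v_j)e^{-ik\cdot x_j}=\int h(k,kt+\eta,t)\,\hat G(d\eta),\qquad
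\xi_k[G]=\int n(k,kt+\eta,t)\,\hat G(d\eta).
\ee
We write $\xi_k=\xi_k[1]$ and denote the convolution on $[0,t]$ by $*$. Equation (\ref{h}) becomes
\be
\delta f_k[G]=\xi_k[G]-\hu_k\dot P_k*\rho_k,\qquad P_k(t)=\int Gf_1e^{-ik\cdot vt}dv ,
\label{df}
\ee
where $P_k$ and $\dot P_k$ decay exponentially. For $G=1$ this is a Volterra equation with solution $\rho_k=R_k*\xi_k$. Hence
\be
\rho_k=a_k+b_k,\qquad b_k=L_k*\xi_k,\qquad \dot a_k=\gamma_ka_k+c_k\xi_k,\qquad a_k(0)=0 .
\label{ab}
\ee

We now take $G=G_k\equiv k\cdot\nabla\chi$. Substituting Eq.~(\ref{ab}) into Eq.~(\ref{df}) gives
\be
\delta f_k[G_k]=\theta_ka_k+b_k',\qquad b_k'=\xi_k[G_k]-\hu_k\dot P_k*b_k+\hu_kc_kQ_k*\xi_k,
\label{bprime}
\ee
where
\be
\theta_k=\hu_k\left[P_k(0)-\gamma_k\tilde P_k(\gamma_k)\right],\qquad Q_k(t)=\int_0^\infty\dot P_k(t+s)e^{-\gamma_ks}ds .
\ee
According to Eq.~(\ref{newton}),
\be
\dot\Delta=\sum_k\hu_k\Im\left(\rho_k\,\overline{\delta f_k[G_k]}\right).
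\label{rate}
\ee
Since $P_k(0)$ is real, we arrive at the exact identity
\be
\dot\Delta=\sum_k\hu_k\Im(b_k\bar b_k')+\sum_{k\in\K}\left[\hu_k\Im(a_k\bar y_k)-\hu_k^2\beta_k\gamma_k|a_k|^2\right],
\label{exact}
\ee
with $y_k=b_k'-\bar\theta_kb_k$ and $\beta_k=-\Im\tilde P_k(\gamma_k)$. The processes $b_k$, $b_k'$ and $y_k$ are obtained from $\xi_k$ and $\xi_k[G_k]$ by short kernels. Only $a_k$ has a long memory, and its square comes with the small factor $\gamma_k$. At the critical point,
\be
\tilde P_k(0)=\pi\int G_kf_1\,\delta(k\cdot v)\,dv-i\beta_k,\qquad
\beta_k={\rm P}\!\int\frac{(k\cdot\nabla\chi)(k\cdot\nabla f)}{(k\cdot v)^2}\,dv ,
\label{beta}
\ee
where P is the principal value.\footnote{The integrals containing $\delta(k\cdot v-\omega)$ are defined as Fourier transforms of exponentially decaying functions of time, such as $P_k$. They are therefore smooth in $\omega$.}

\subsection{Validity of the quasilinear approximation}

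The quasilinear approximation consists in dropping ${\cal N}$. It replaces $\xi_k[G]$ by the free-streaming noise
\be
\xi_k^0[G](t)=\frac1N\sum_jG(v_j(0))\,e^{-ik\cdot(x_j(0)+v_j(0)t)},
\ee
whose correlations decay exponentially:
\be
N\left\langle\xi_k^0[G](t)\,\overline{\xi_{k'}^0[G'](s)}\right\rangle=\delta_{kk'}\int GG'fe^{-ik\cdot v(t-s)}dv .
\label{cov}
\ee
Let $\Delta^{\rm ql}$ be the resulting approximation of $\Delta$. For an observation time $T\ge2$, we define
\be
\vartheta=\min(T,1/|\gamma|),\qquad \nu=N^{-1/2}\ln N,\qquad \kappa=T^2\vartheta^{1/2}\nu .
\ee
The critical modes have an amplitude at most of order $\vartheta^{1/2}\nu$. Thus $\kappa$ bounds the displacement of a particle from its straight orbit. In Appendix~\ref{app_nbody} we prove the following statement.

\medskip
{\bf Result 1.} {\it Fix $\zeta,C_1,r>0$. Suppose that $\gamma T\le C_1$ and $\kappa\le N^{-\zeta}$. Then, with probability $1-O(N^{-r})$,
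\be
\sup_{t\le T}|\Delta(t)-\Delta^{\rm ql}(t)|\le C\,\frac TN\,\kappa\ln^3N,\qquad
\sup_{t\le T}|\rho_k(t)-\rho_k^{\rm ql}(t)|\le C\kappa\,\vartheta^{1/2}\nu\quad(k\in\K).
\label{R1}
\ee
The averages of the left hand sides obey the same bounds.}
\medskip

We shall see that $\Delta$ is of order $T/N$. The error is therefore negligible for $T\le N^{1/5-\zeta}$, even at $\gamma=0$.

\section{Evolution of the mean distribution function}
\label{sec_mean}

The calculations of this section use the quasilinear processes. We return to the $N$-body system in Result 2.

\subsection{Diffusion and friction by polarization}

Averaging Eq.~(\ref{rate}) with Eqs.~(\ref{df}) and (\ref{cov}), we obtain the Fokker-Planck form
\be
\langle\dot\Delta^{\rm ql}\rangle=-\int\nabla\chi\cdot\left(D\nabla f-F_{\rm pol}f\right)dv,
\ee
with
\be
F_{\rm pol}=\frac1N\sum_k\hu_k\,k\,\Im\!\int_0^tR_k(s)e^{ik\cdot vs}ds,\qquad
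D=\sum_k\hu_k^2\,k\otimes k\;\Re\!\int_0^te^{ik\cdot v(t-s)}\langle\rho_k(t)\bar\rho_k(s)\rangle\,ds .
\label{FD}
\ee
In $N\langle\rho_k(t)\bar\rho_k(s)\rangle$, every term containing a short kernel is $O(1)$ for $s\le t$ and $\gamma t\le C_1$. The remaining term is
\be
c_k^2\int_0^sds_2\,e^{\gamma_k(t+s-2s_2)}\int_0^tds_1\,e^{-\gamma_k(s_1-s_2)}\varphi(|k||s_1-s_2|).
\ee
The inner integral equals $q_k/c_k^2+O(|\gamma|+e^{-\mu s_2}+e^{-\mu(t-s_2)})$. Therefore
\be
N\langle\rho_k(t)\bar\rho_k(s)\rangle=q_ke^{\gamma_kt}\,\frac{\sinh\gamma_ks}{\gamma_k}+O(1).
\ee
We insert this into Eq.~(\ref{FD}) and use $\int_0^t\cos[\omega(t-s)]\sinh(\gamma s)\,ds=\gamma(\cosh\gamma t-\cos\omega t)/(\gamma^2+\omega^2)$. Both coefficients are then governed by the single function
\be
E_k(v,t)=\frac{e^{(\gamma_k+ik\cdot v)t}-1}{\gamma_k+ik\cdot v}.
\ee
Uniformly in $v$ and for $\gamma t\le C_1$, we find
\be
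NF_{\rm pol}=\sum_{k\in\K}\hu_kc_k\,k\,\Im E_k+O(1),\qquad
ND=\frac12\sum_{k\in\K}\hu_k^2q_k\,k\otimes k\,|E_k|^2+O(t).
\label{scaling}
\ee
Both are finite at a fixed time. At $\gamma=0$ we have $|E_k|^2=2[1-\cos(k\cdot v\,t)]/(k\cdot v)^2$, so the diffusion grows like $t^2$ in a layer $|k\cdot v|\lesssim1/t$. The formula for the friction corresponds to the linear response obtained in \cite{hh2}.

{\it Remark:} For the Cauchy distribution, $\varphi(s)=e^{-u_0s}$, the diffusion tensor can be found exactly. The noise $\xi_k^0$ has the covariance of a stationary Ornstein-Uhlenbeck process of rate $|k|u_0$. It follows that $\sqrt N\rho_k$ has the covariance of $X_0g_k+\sqrt{2|k|u_0}\,g_k*\dot W$. Here $X_0$ has unit variance, $\dot W$ is an independent white noise, and
\be
g_k=R_k*e^{-|k|u_0t}=e^{-|k|u_0t}\cosh\left(\sqrt{-\hu_k}\,|k|t\right).
\ee
The real part in Eq.~(\ref{FD}) equals $\frac12\partial_t\langle|\int_0^te^{ik\cdot vs}\rho_k\,ds|^2\rangle$. Hence
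\be
ND=\sum_k\hu_k^2\,k\otimes k\left(|k|u_0+\frac12\frac{\partial}{\partial t}\right)\left|\int_0^tg_k(s)e^{ik\cdot vs}ds\right|^2 .
\ee
This is the quantity left uncomputed in \cite{chavanis}. At the critical point $c_k=q_k=|k|u_0/2$. For small $v$, the critical term of the friction in Eq.~(\ref{scaling}) is then $\sum_{\K}\hu_kk(k\cdot v)|k|u_0t^2/4$, which is the $t^2$ term found in \cite{chavanis}.

\subsection{Lenard-Balescu term and anomalous term}

The remainders in Eq.~(\ref{scaling}) are too large to give the total flux, so we compute it directly. By Eq.~(\ref{bprime}), $\delta f_k[G_k]=\xi_k[G_k]+R_k'*\xi_k$, where $R_k'$ equals $\theta_kc_ke^{\gamma_kt}$ plus a short kernel. Thus
\be
N\left\langle\rho_k\overline{\delta f_k[G_k]}\right\rangle=\int_0^tds\,R_k(s)\int G_kfe^{ik\cdot vs}dv+\int_0^t\!\!\int_0^tR_k(s)\overline{R_k'(s')}\,\varphi(|k||s-s'|)\,ds\,ds' .
\label{two}
\ee
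As $t\to\infty$, the first integral converges exponentially fast to a limit that is continuous in $\lambda$. The same holds for every part of the second integral that contains a short kernel. The product of the two exponentials gives
\be
\frac{c_k^2\bar\theta_k}{\gamma_k}\int_0^t\varphi(|k|s)\left(e^{2\gamma_kt-\gamma_ks}-e^{\gamma_ks}\right)ds .
\ee
Only its imaginary part enters Eq.~(\ref{rate}), and $\Im\bar\theta_k=-\hu_k\gamma_k\beta_k$ cancels the denominator. Consequently
\be
N\langle\dot\Delta^{\rm ql}\rangle={\cal C}_\lambda[\chi]-\frac12\sum_{k\in\K}\hu_k^2q_k\beta_k\,e^{2\gamma_kt}+O(e^{-\mu t}),
\label{meanrate}
\ee
where ${\cal C}_\lambda[\chi]$ is independent of time and continuous across $\lambda=1$.

To identify ${\cal C}_\lambda$, we take $\gamma<0$ and let $t\to\infty$ in Eq.~(\ref{two}). The limit is
\be
\int\frac{G_kf}{\epsilon_k(-ik\cdot v)}\,dv+\hu_k\int dv'\frac{f(v')}{|\epsilon_k(-ik\cdot v')|^2}\int dv\,\frac{G_k\,k\cdot\nabla f}{k\cdot(v-v')+i0}.
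\ee
Using $\Im\epsilon_k(-i\omega)=-\pi\hu_k\int k\cdot\nabla f\,\delta(k\cdot v-\omega)\,dv$, we recognize the weak form of the Lenard-Balescu operator:
\be
{\cal C}_\lambda[\chi]=-\pi\sum_k\hu_k^2\int dv\,dv'\,k\cdot\nabla\chi(v)\,\frac{\delta[k\cdot(v-v')]}{|\epsilon_k(-ik\cdot v)|^2}\,k\cdot\left(\frac{\partial}{\partial v}-\frac{\partial}{\partial v'}\right)f(v)f(v').
\label{LB}
\ee
On the set $k\cdot v=k\cdot v'=\omega$, the last factor equals $\omega[f_1(v)f(v')-f(v)f_1(v')]$. Near $\omega=0$, the contribution of a critical mode is therefore the integral of a smooth function against $\omega/(\omega^2+\gamma_k^2)$. It follows that ${\cal C}_1[\chi]$ is given by Eq.~(\ref{LB}) with a principal value at $k\cdot v=0$.

Integrating Eq.~(\ref{meanrate}) in time and applying Result 1, we obtain the mean evolution.

\medskip
{\bf Result 2.} {\it Under the conditions of Result 1, the $N$-body system satisfies, for $t\le T$,}
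\be
N\langle\Delta(t)\rangle=t\,{\cal C}_\lambda[\chi]-\frac12\sum_{k\in\K}\hu_k^2q_k\beta_k\,\frac{e^{2\gamma_kt}-1}{2\gamma_k}+O\left(1+\kappa T\ln^3N\right).
\label{R2}
\ee

Let $C_{\rm LB}$ be the distribution $\chi\mapsto{\cal C}_1[\chi]$. For $\gamma\to0$, Eq.~(\ref{R2}) is the integrated weak form of
\be
N\frac{\partial\langle f\rangle}{\partial t}=C_{\rm LB}+\frac{F(0)}{\pi F''(0)^2}\,\frac{\partial}{\partial v}\cdot\sum_{k\in\K}|k|\,k\,e^{2\gamma_kt}\;{\rm P}\frac{k\cdot\nabla f}{(k\cdot v)^2},
\label{kin}
\ee
where the right hand side is evaluated on the initial distribution. We call the last term anomalous. Its dependence on $v$ is that of the nonresonant quasilinear diffusion of plasma physics \cite{kaufman,dodin}. Here it extends through the resonance and its amplitude is fixed by the particle noise. Two limits are of interest:

(i) If $\gamma<0$ and $|\gamma|t\gg1$, the anomalous term has decayed and the Lenard-Balescu rate is recovered. Result 2 covers such times when $|\gamma|\ge N^{-1/5+\zeta}$, that is, outside the critical window proposed in \cite{yb}.

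(ii) If $|\gamma|t\ll1\ll t$, the anomalous term is constant and of the same order as $C_{\rm LB}$. Thus the limits $t\to\infty$ and $\gamma\to0^-$ of Eq.~(\ref{meanrate}) are finite in either order, but they differ.

\section{Stochastic kinetic equation}
\label{sec_sto}

We now consider a single realization in the critical regime
\be
N\to\infty,\qquad T\to\infty,\qquad T\le N^{1/5-\zeta},\qquad \gamma T\to\Gamma\in\mathbb R,\qquad t=T\tau,\quad 0\le\tau\le1 .
\label{regime}
\ee
In the limit, all coefficients take their values at $\lambda=1$.

On the timescale $T$ the noise (\ref{cov}) is white. For each $k\in\K$ we introduce circular complex Brownian motions $B_k[G]$, linear in $G$, with
\be
\left\langle B_k[G](\tau)\,\overline{B_k[G'](\tau)}\right\rangle=2\pi\tau\int GG'f\,\delta(k\cdot v)\,dv .
\label{B}
\ee
They satisfy $B_{-k}[G]=\overline{B_k[G]}$, and different pairs $\pm k$ are independent. We define $A_k$ by
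\be
dA_k=\Gamma|k|A_k\,d\tau+c_k\,dB_k[1],\qquad A_k(0)=0 .
\label{OU}
\ee

On the same timescale, a short kernel acts as a multiplication by its integral. At $\gamma=0$ we have $\int_0^\infty\dot P_k\,dt=-P_k(0)$, $\theta_k=\hu_kP_k(0)$ and $Q_k=-P_k$. The terms containing $b_k$ therefore cancel in $y_k$, and the integrated noise associated with $y_k$ is $Y_k=B_k[G_k]-\hu_kc_k\tilde P_k(0)B_k[1]$. Using Eq.~(\ref{beta}) and $1/c_k=\pi\hu_k\int f_1\delta(k\cdot v)dv$, we can write
\be
Y_k=B_k[G_k^\perp]+i\hu_kc_k\beta_kB_k[1],\qquad
G_k^\perp=k\cdot\nabla\chi-\frac{\int k\cdot\nabla\chi\,f_1\,\delta(k\cdot v)\,dv}{\int f_1\,\delta(k\cdot v)\,dv}.
\label{Y}
\ee

In Appendix~\ref{app_limit} we deduce from Eq.~(\ref{exact}) that $(N/T)(\Delta^{\rm ql}-\langle\Delta^{\rm ql}\rangle)$ converges in law to the centered part of
\be
\sum_{k\in\K}\left[\hu_k\Im\!\int_0^\tau A_k\,d\bar Y_k-\hu_k^2\beta_k\Gamma|k|\int_0^\tau|A_k|^2d\tau'\right],
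\label{centered}
\ee
the stochastic integrals being of the It\^o type. By Eq.~(\ref{OU}), the terms proportional to $\beta_k$ combine into
\be
-\hu_k^2\beta_k\,\Re\!\int_0^\tau A_k\,d\bar A_k=-\frac12\hu_k^2\beta_k\left(|A_k|^2-q_k\tau\right).
\ee
Moreover $\langle|A_k|^2\rangle=q_k\int_0^\tau e^{2\Gamma|k|\tau'}d\tau'$. Equation (\ref{meanrate}) then shows that $(N/T)\langle\Delta^{\rm ql}\rangle$ tends to $\tau{\cal C}_1[\chi]-\frac12\sum_{\K}\hu_k^2\beta_k\langle|A_k|^2\rangle$. We add the mean to the centered part and use Result 1.

\medskip
{\bf Result 3.} {\it In the regime (\ref{regime}), the $N$-body system satisfies $(N/T)^{1/2}\rho_k(T\tau)\to A_k(\tau)$ for $k\in\K$, and
\be
\frac NT\,\Delta(T\tau)\;\longrightarrow\;\tau\,{\cal C}_1[\chi]
-\frac12\sum_{k\in\K}\hu_k^2\,|A_k(\tau)|^2\;{\rm P}\!\int\frac{(k\cdot\nabla\chi)(k\cdot\nabla f)}{(k\cdot v)^2}\,dv
+\sum_{k\in\K}\hu_k\Im\!\int_0^\tau A_k\,d\overline{B_k[G_k^\perp]} .
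\label{R3}
\ee
The convergence holds in law, jointly for any finite set of times and test functions.}
\medskip

Equations (\ref{OU}) and (\ref{R3}) form the stochastic kinetic equation, written in integrated form. The first term is the Lenard-Balescu drift. The second is a deformation of the whole distribution, proportional to the random intensity of the critical modes. Its average is the anomalous term of Eq.~(\ref{kin}). The third has zero mean and describes exchanges of momentum between resonant particles.

No small parameter multiplies the random terms. Two realizations therefore differ by as much as they evolve, however large $N$ is.

{\it Remark:} Equation (\ref{OU}) is the linear part of the equation postulated in \cite{yb}. It is derived here from the dynamics, and its noise intensity is $q_k$, given by Eq.~(\ref{crit}).

\section{The case $d=1$}
\label{sec_1d}

\subsection{Lifting of kinetic blocking}

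For $d=1$ the resonance condition in Eq.~(\ref{LB}) forces $v'=v$, so ${\cal C}_\lambda=0$ on the stable side and ${\cal C}_1=0$ by continuity. The set $kv=0$ is a single point, at which $G_k^\perp$ vanishes, so $B_k[G_k^\perp]=0$. Only the second term of Eq.~(\ref{R3}) remains. In the sense of Result 3, the velocity distribution $f_d$ of one realization obeys
\be
f_d(v,t)-f_d(v,0)\simeq\frac12\sum_{k\in\K}\hu_k^2\,|\rho_k(t)|^2\,\frac{\partial}{\partial v}\,{\rm P}\frac{f'(v)}{v^2}.
\label{oned}
\ee
At the critical point the average of the right hand side is nonzero and proportional to $t/N$. Kinetic blocking is therefore lifted.

This can also be seen in Eq.~(\ref{scaling}). For $\gamma=0$ and $v$ of order $1/t$, Eq.~(\ref{crit}) gives $Df'\simeq2F_{\rm pol}f$. The diffusion flux is twice the value that would balance the friction.

\subsection{Application to the HMF model}

For $u(x)=-\cos x$ we have $\hu_{\pm1}=-1/2$, and $M=|\rho_1|$ is the magnetization. At the critical point and for $1\ll t\le N^{1/5-\zeta}$, Eq.~(\ref{oned}) becomes
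\be
f_d(v,t)-f_d(v,0)\simeq\frac{M^2}{4}\,\frac{\partial}{\partial v}\,{\rm P}\frac{f'(v)}{v^2},\qquad M^2\simeq\frac{q_1t}{N}\,{\cal E},
\label{hmf}
\ee
where ${\cal E}$ is an exponential random variable of unit mean. The standard deviation of the limiting law is equal to its mean.

(i) For the Cauchy distribution, the critical point is $u_0=1/\sqrt2$, and $q_1=1/(2\sqrt2)$.

(ii) For the Maxwell distribution, the critical state is $f=e^{-v^2}/\sqrt\pi$, and $q_1=2/\sqrt\pi$. Equation (\ref{kin}) reads
\be
\frac{\partial\langle f\rangle}{\partial t}=-\frac{e^{2\gamma t}}{\sqrt\pi\,N}\,\frac{\partial}{\partial v}\,{\rm P}\frac{f(v)}{v}.
\ee
Even a Maxwellian evolves, because the uncorrelated initial state is not the Gibbs state. As a check, the profile in Eq.~(\ref{hmf}) carries a kinetic energy $M^2/2$, which compensates the potential energy $-M^2/2$ of the mode.

\section{Conclusion}

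We have determined the collisional evolution of a homogeneous system at a Jeans-type critical point, starting from the equations of motion. The diffusion and the friction are finite at a fixed time, and they take the same scaling form for all the distributions considered. The mean flux is finite in the weak sense, but it is not the limit of the Lenard-Balescu flux. The difference removes kinetic blocking in one dimension. The stochastic description anticipated in \cite{chavanis} is indeed necessary, and it is given by Eqs.~(\ref{OU}) and (\ref{R3}).

These results require a smooth potential, an isotropic distribution and independent initial data. They hold up to $t=N^{1/5-\zeta}$. The exponent $1/5$ agrees with the trapping time predicted in \cite{yb}, so we expect it to be optimal, although we have not proved this. The nonlinear stage, inhomogeneous stellar systems and point vortices are not treated here.

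\appendix

\section{The resolvent close to the critical point}
\label{app_res}

By Eq.~(\ref{H1}), $Z$ is analytic and bounded in $\Re z\ge-\mu_0/2$ and tends to zero at infinity there. It is square integrable on vertical lines. For all but finitely many $k$ we have $|\hu_kZ|\le1/2$ in this half-plane. For the other $k$ we apply Rouch\'e's theorem. If $\mu$ and then $|\lambda-1|$ are small enough, $1+\hu_kZ$ has no zero in $\Re z\ge-\mu$, except for one simple zero $z=\gamma$ when $k\in\K$. This zero is real because it is unique and $Z(\bar z)=\overline{Z(z)}$.

We write
\be
\frac1{1+\hu_kZ}=1-\hu_kZ+\frac{\hu_k^2Z^2}{1+\hu_kZ}.
\ee
The first two terms are the transform of $\delta(t)-\hu_k|k|^2t\varphi(|k|t)$. The last one is integrable on vertical lines, so its inversion contour can be moved to $\Re z=-\mu$. This produces the residue $c_ke^{\gamma_kt}$ and a remainder $O(\hu_k^2|k|e^{-\mu|k|t})$ that is continuous in $\lambda$. Equation (\ref{res}) follows.

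\section{Control of the $N$-body dynamics}
\label{app_nbody}

We prove Result 1. We may assume that $N$ is large. Note that $\kappa\le1$ implies $T\le N^{1/4}$.

\subsection{A norm adapted to the noise}

For a function $\xi$ on $[0,t]$, with $t\le T$, we define
\be
[\xi]=\sup|\xi|+\sup_I\,|I|^{-1/2}\left|\int_I\xi\,ds\right|,
\ee
where $I$ runs over the subintervals. This norm records the cancellations in a random signal. We need four properties.

(i) Convolution with a finite measure multiplies $[\xi]$ at most by its total variation. Since $\gamma T\le C_1$, the kernel $\gamma_ke^{\gamma_kt}$ has a bounded $L^1$ norm on $[0,T]$. Hence $[b_k]+[\gamma_ka_k]+[\dot a_k]\le C[\xi_k]$.

(ii) If $g$ is affine, an integration by parts gives $[g\xi]\le C\sup|g|\,[\xi]$.

(iii) We have $|a_k|\le C\vartheta^{1/2}[\xi_k]$. Indeed, let $\Xi(s)=\int_{t-s}^t\xi_k$, so that $|\Xi(s)|\le s^{1/2}[\xi_k]$. Then
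\be
a_k(t)=c_ke^{\gamma_kt}\Xi(t)-c_k\gamma_k\int_0^te^{\gamma_ks}\Xi(s)\,ds .
\ee

(iv) If $a(0)=0$, then
\be
\left|\int_0^ta\bar y\,ds\right|\le CT\ln T\,[\dot a][y].
\label{young}
\ee
This is a borderline form of Young's inequality \cite{young}. To prove it, divide $[0,t]$ into $2^j$ equal intervals. Let $\Sigma_j$ be the integral obtained by freezing $a$ at the left end of each of them. Then $\Sigma_0=0$ and $|\Sigma_{j+1}-\Sigma_j|\le(t/2)[\dot a][y]$. After $O(\ln T)$ steps the intervals are shorter than $1$, and $\Sigma_j$ differs from the integral by at most $t[\dot a][y]$.

For a function $H(K,\eta)$, we apply this norm along lines and allow a polynomial growth:
\be
\|H\|_j=\sup_{K,\,\eta,\,k\neq0}\varpi^{-j}\left[s\mapsto H(K,\eta+ks)\right],\qquad \varpi=1+|K|+|k|+\frac{|\eta|}{T},
\ee
where $K,k\in\mathbb Z^d$ and $0\le s\le T$.

\subsection{Initial fluctuations}

We first show that, with probability $1-O(N^{-r})$,
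\be
\|h(0)\|_1\le C\nu .
\label{init}
\ee
For $\varpi\ge N$ this follows from $|h|\le2$. For $\varpi\le N$, consider $h(K,\eta+ks,0)$ and $|I|^{-1/2}\int_Ih(K,\eta+ks,0)\,ds$. It is enough to take $|I|\ge1$. Each quantity is an average of $N$ independent centered variables bounded by $2\sqrt T$. Their variance is bounded because
\be
\frac1{|I|}\int_I\!\int_I|\varphi(|k||s-s'|)|\,ds\,ds'\le C .
\ee
Since $\nu\sqrt T\le1$, Bernstein's inequality bounds the probability of exceeding $\nu$ by $4e^{-(\ln N)^2/C}$.

By the moment condition (\ref{H1}), $\max_j|v_j(0)|\le N^{(r+1)/\alpha}$ with probability $1-O(N^{-r})$. On this event the two quantities are H\"older continuous in $\eta$, $s$ and the ends of $I$, with a constant polynomial in $N$. A union bound over a grid of polynomial size proves Eq.~(\ref{init}). The argument below is deterministic on the event (\ref{init}).

\subsection{Nonlinear terms}

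Fix an integer $J\ge1/\zeta$. By Eq.~(\ref{init}) there is a constant $C_0$ such that $[\xi_k^0]\le C_0\nu|k|^{J+1}$. Let $t_*\le T$ be the largest time such that
\be
\sup_k|k|^{-J-1}[\xi_k]\le2C_0\nu\qquad\text{on }[0,t_*].
\label{boot}
\ee
The left hand side is continuous in the final time, since Eq.~(\ref{df}) and $|\rho_k|\le1$ bound $\xi_k$ uniformly in $k$. On $[0,t_*]$, properties (i) and (iii) give
\be
[b_k]+[\dot a_k]\le C\nu|k|^{J+1},\qquad |a_k|+|\rho_k|\le C\vartheta^{1/2}\nu|k|^{J+1}.
\label{apriori}
\ee

The perturbation $h$ is as large as $a_k$, but its large part is explicit. We integrate by parts in Eq.~(\ref{h}) to get
\be
h=-\hu_Ka_K(t)\Psi(\eta-Kt)+w,\qquad w=n+S,
\label{w}
\ee
\be
S(K,\eta,t)=\hu_K\int_0^t\left[\dot a_K(s')\,\Psi(\eta-Ks')+b_K(s')\,K\cdot\nabla\Psi(\eta-Ks')\right]ds' .
\ee

We claim that $\|S\|_0\le C\nu$. The bound on $\sup|S|$ follows from Eq.~(\ref{apriori}) and the exponential decay of $\Psi$ and $\nabla\Psi$. It remains to bound $\int_IS(K,\eta+ks,t)\,ds$ for $|I|\ge1$. There are two cases.

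If $k$ is not parallel to $K$, these integer vectors span an area at least $1$. Then $(|\Psi|+|\nabla\Psi|)(\eta+ks-Ks')$ has a bounded integral over $(s,s')$, and the result is $O(\nu)$.

If $k=zK$, we set $s''=s'-zs$ and integrate first over $s$ at fixed $s''$. This gives $1/|z|$ times the integral of $\dot a_K$ or $b_K$ over an interval of length at most $|z||I|$. Since $|z|\ge1/|K|$, the result is $O(\nu|I|^{1/2})$. In both cases $\hu_K$ absorbs the powers of $|K|$, and the claim follows.

We now substitute Eq.~(\ref{w}) into Eq.~(\ref{n}):
\be
{\cal N}=-\sum_\ell\hu_\ell\rho_\ell\;\ell\cdot(\eta-Kt)\,w(K-\ell,\eta-\ell t,t)+\sum_\ell\hu_\ell\rho_\ell\,\hu_{K-\ell}a_{K-\ell}\;\ell\cdot(\eta-Kt)\Psi(\eta-Kt).
\ee
In the first sum, the affine factor is at most $|\ell|T\varpi$ along a line. The shift of the arguments of $w$ multiplies $\varpi$ by at most $1+2|\ell|$. In the second sum, $\eta\Psi(\eta)$ is bounded and uniformly integrable along lines. By property (ii) and Eq.~(\ref{apriori}), for $j\le J$,
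\be
T\|{\cal N}\|_{j+1}\le CT^2\vartheta^{1/2}\nu\,\|w\|_j+CT\vartheta\nu^2\le C\kappa\left(\|w\|_j+\nu\right).
\label{Nbound}
\ee

Let $W_j=\sup_{t\le t_*}\|w(t)\|_j$. Equations (\ref{n}), (\ref{init}), (\ref{w}) and (\ref{Nbound}) give $W_{j+1}\le C\nu+C\kappa W_j$. Since $w$ is bounded, $W_0\le C\sqrt T$. After $J$ steps,
\be
W_J\le C\left(\nu+\kappa^J\sqrt T\right)\le C\nu,\qquad\text{and so}\qquad T\|{\cal N}\|_{J+1}\le C\kappa\nu .
\ee

Finally,
\be
\xi_k[G](t)-\xi_k^0[G](t)=\int\hat G(d\eta)\int_0^t{\cal N}(k,kt+\eta,s)\,ds .
\ee
To integrate this over $t\in I$, we fix $s$ and integrate first over the interval $I\cap(s,\infty)$. That is a line integral of ${\cal N}(s)$. We obtain, for $G=1$ and $G=G_k$,
\be
[\xi_k-\xi_k^0]\le C\kappa\nu|k|^{J+1},\qquad \left[\xi_k[G_k]-\xi_k^0[G_k]\right]\le C\kappa\nu|k|^{J+2}.
\label{close}
\ee
The left hand side of Eq.~(\ref{boot}) is therefore at most $(C_0+C\kappa)\nu<2C_0\nu$. Hence $t_*=T$.

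\subsection{Error on the collision term}

The time integral of each term of Eq.~(\ref{exact}) is a quadratic form in $(\xi_k,\xi_k[G_k])$. By properties (i) and (iv), its norm is $O(T\ln T)$. For the last term we apply Eq.~(\ref{young}) with $y=\gamma_ka_k$. Equations (\ref{init}) and (\ref{close}) then give $|\Delta-\Delta^{\rm ql}|\le C\kappa\nu^2T\ln T$, which is the first bound in Eq.~(\ref{R1}). The second bound follows from Eq.~(\ref{close}) and properties (i) and (iii).

Outside the event (\ref{init}), $\Delta$ and $\rho_k$ are bounded and their quasilinear counterparts are $O(T^3)$. Taking $r=3$ gives the statement on averages.

\section{Convergence to the stochastic kinetic equation}
\label{app_limit}

We prove the convergence to the centered part of Eq.~(\ref{centered}) in the regime (\ref{regime}). Limits of this kind are familiar in the statistics of nearly unstable autoregressions \cite{cw,phillips}. All processes in this Appendix are quasilinear.

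After multiplication by $\sqrt N$, each process has the form $U(s)=N^{-1/2}\sum_je^{-ik\cdot x_j(0)}{\cal U}(v_j(0),s)$. For $b_k$, $b_k'$ and $y_k$, the amplitude ${\cal U}$ is bounded and the correlations are $O(e^{-\mu|s-s'|})$. For $a_k$ the amplitude is $O(T)$, and Eqs.~(\ref{ab}) and (\ref{cov}) give
\be
N\left\langle|a_k(s)-a_k(s')|^2\right\rangle\le C|s-s'|.
\label{incr}
\ee

Let $U$ be any process of this form, and let $V$ be $\sqrt Nb_k'$ or $\sqrt Ny_k$. We expand the fourfold sum over particles and use $\langle UV\rangle=0$. For $t\le T$ this gives
\begin{align}
{\rm Var}\int_0^tU\bar V\,ds&=\int_0^t\!\!\int_0^t\langle U(s)\bar U(s')\rangle\langle\bar V(s)V(s')\rangle\,ds\,ds'+O\left(\frac{T^2}{N}\sup|{\cal U}|^2\right)\nonumber\\
&\le C\int_0^T\langle|U|^2\rangle\,ds+C\frac{T^2}{N}\sup|{\cal U}|^2 .
\label{var}
\end{align}
With $U=\sqrt Nb_k$, we see that the first sum of Eq.~(\ref{exact}) gives a contribution to $(N/T)\Delta^{\rm ql}$ whose variance is $O(1/T)$. In the limit it affects only the mean.

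For the other terms, we divide $[0,T]$ into intervals of length at most $T/m$, with the observation times among the end points. We freeze $a_k$ at the left end of each interval. By Eqs.~(\ref{incr}) and (\ref{var}), this changes $(N/T)\int a_k\bar y_k\,ds$ by a quantity of variance $O(1/m+T^2/N)$. It changes $(N/T)\gamma_k\int|a_k|^2ds$ by $O(m^{-1/2})$ in mean absolute value.

At fixed $m$, the frozen expressions are quadratic polynomials in finitely many variables
\be
(N/T)^{1/2}a_k(T\tau_i),\qquad (N/T)^{1/2}\int_0^{T\tau_i}y_k\,ds .
\ee
These are sums of independent centered terms of size $O(\sqrt{T/N})$, and their fourth moments are bounded. In them, replacing a short kernel by its integral produces a mean square error $O(1/T)$. By Eq.~(\ref{cov}), their covariances therefore converge to those of $A_k(\tau_i)$ and $Y_k(\tau_i)$, defined by Eqs.~(\ref{B})--(\ref{Y}). The Lindeberg theorem gives joint convergence in law. The bound on fourth moments gives the convergence of the means of the polynomials.

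The limits are the left-point Riemann sums of Eq.~(\ref{centered}). They converge in mean square to that expression as $m\to\infty$, which completes the proof. Since $(N/T)\langle|b_k|^2\rangle=O(1/T)$, the same argument gives the joint convergence of $(N/T)^{1/2}\rho_k(T\tau)$ to $A_k(\tau)$.

\end{document}
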